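\documentclass[a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\red}{\mathrm{red}}
\newcommand{\mon}[1]{\llbracket #1\rrbracket}
\newcommand{\val}{\mathsf{v}}
\newcommand{\wal}{\mathsf{w}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}

\title[Prescribed factorizations]{Prescribed factorizations and Krull
  submonoids in rings of integer-valued polynomials on domains with a
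  height-one prime of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $D$ be a Noetherian domain or a Krull domain with at least one
  height-one prime ideal of finite index, and $\Int(D)$ its ring of
  integer-valued polynomials.

  Given any element of any Krull monoid, we construct a polynomial in
  $\Int(D)$ with the same divisors and the same factorizations. In
  particular, every finite multiset of integers greater than $1$ is the
  multiset of lengths of a polynomial in $\Int(D)$. We also show that
  every countable reduced Krull monoid is, up to units, a divisor-closed
  submonoid of $\Int(D)$ if and only if $D$ is not a Henselian local
  ring.
\end{abstract}

\maketitle

\section{Introduction}

An element of a domain can be a product of irreducibles in many ways, and
the number of factors need not be the same each time. In a ring of
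algebraic integers, the resulting sets of lengths are subject to strong
restrictions, cf.~\cite{GHK}. At the other extreme are the domains with a
\emph{full system of multisets of lengths}: for all $n\ge1$ and all
$k_1,\ldots,k_n\ge 2$, some element has exactly $n$ essentially different
factorizations, of lengths $k_1,\ldots,k_n$.

Natural examples are found among the rings of integer-valued polynomials
\[
  \Int(D)=\{f\in K[x]\mid f(D)\subseteq D\},
\]
where $D$ is a domain with quotient field $K$. Frisch~\cite{Frisch13}
showed that $\Int(\Z)$ has a full system of multisets of lengths. Frisch,
Nakato and Rissner~\cite{FNR} extended this to Dedekind domains with
infinitely many maximal ideals, all of finite index, and Fadinger, Frisch
and Windisch~\cite{FFW} treated discrete valuation rings of global fields.
The strongest result for $\Int(D)$ that we know of is due to Fadinger and
Windisch~\cite{FW}. It covers all Krull domains having a prime
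\emph{element} with finite residue field.

We assume only that $D$ is Noetherian or Krull and has one height-one
prime \emph{ideal} of finite index. No power of this ideal needs to be
principal, and $D$ need not be integrally closed. So, besides the domains
just mentioned, we cover all orders in number fields, singular local rings
such as $\mathbb{F}_2\llbracket T^2,T^3\rrbracket$, and all Krull domains
with $\Int(D)\ne D[x]$.

We also prescribe much more than lengths. By
Theorem~\ref{thm:element}, the set of divisors of any element of any Krull
monoid, with all multiplicative relations among them, can be reproduced in
$\Int(D)$. For Krull domains, no other pattern of factorizations is
possible. Indeed, the \emph{monadic submonoid} $\mon f$, which consists of
the divisors of the powers of $f\in\Int(D)$, is then a Krull monoid, as
Reinhart~\cite{Reinhart14} proved for factorial $D$ and
Frisch~\cite{Frisch16} for all Krull domains.

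This raises the question of which Krull monoids appear in $\Int(D)$ in
their entirety. Reinhart~\cite{Reinhart17} computed class groups of many
monadic submonoids and asked whether the sets of lengths in $\Int(\Z)$ can
be explained by the theory of Krull monoids. Theorem~\ref{thm:monoid} gives
such an explanation: unless $D$ is a Henselian local ring, \emph{every}
countable reduced Krull monoid is, up to units, a divisor-closed submonoid
of $\Int(D)$. By Theorem~\ref{thm:hensel}, every Henselian local $D$ really
is an exception.

Theorem~\ref{thm:monoid} holds for polynomials that are integer-valued on
a subset, too. Kansiime, Luambano, Nakato, Nalule and
Ndayikunda~\cite{KLNNN} showed that $\Int(p\Z,\Z)$ has a full system of
multisets of lengths for every prime $p$, and pointed out that the subsets
of $\Z$ with this property have not been characterized. They turn out to be
the subsets with at least two elements.

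Several of our tools have predecessors. Replacing polynomials by nearby
irreducible ones is an idea from \cite{Frisch13,FNR}. Polynomials with a
prescribed valuation on one residue class, irreducible because of their
Newton polygon, are used in \cite{FW}, and the grid in the proof of
Corollary~\ref{cor:lengths} comes from \cite{FFW}. We combine these with
polynomials that have constant term $1$ and take only unit values at the
given prime. The first property removes all difficulties with constant
factors and class groups, and the second turns divisibility into a system
of linear equations.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:aux} provides
the lemmas for our constructions. The three theorems are proved in
Sections~\ref{sec:element}, \ref{sec:monoid} and~\ref{sec:hensel}.

\section{Preliminaries}\label{sec:prelim}

We collect the facts on monoids, one-dimensional local domains and
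polynomials that will be needed.

\subsection*{Factorizations}

Our terminology follows \cite{GHK}. Monoids are commutative and
cancellative, and a monoid is \emph{reduced} if it has no unit other than
the identity. For a domain $T$, let $T_\red$ be the reduced monoid of
non-zero elements of $T$ modulo units. A \emph{factorization} of an element
of a reduced monoid is a representation as an unordered product of
irreducibles, and its \emph{length} is the number of factors. The
\emph{essentially different factorizations} of $f\in T$ are the
factorizations of its class in $T_\red$.

A submonoid is \emph{divisor-closed} if it contains all divisors of its
elements. We write $\mon u$ for the divisor-closed submonoid of all
divisors of powers of $u$, and $\mon u_\red$ for this monoid modulo units.

\begin{definition}
  Let $H$ be a reduced monoid and $T$ a domain.
  \begin{enumerate}
  \item $H$ \emph{occurs in} $T$ if $H$ is isomorphic to a divisor-closed
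    submonoid of $T_\red$.
  \item $T$ \emph{realizes} $u\in H$ if there is an injective homomorphism
    $\theta\colon\mon u\to T_\red$ that maps the set of divisors of $u$
    onto the set of divisors of $\theta(u)$.
  \end{enumerate}
\end{definition}

\begin{remark}\label{rem:realize}
  In the situation of (2), let $b$ divide $u$. Every decomposition
  $\theta(b)=z_1\cdots z_m$ has $z_i=\theta(b_i)$ for unique divisors $b_i$
  of $u$, and $b=b_1\cdots b_m$ by injectivity. Hence $b$ is irreducible if
  and only if $\theta(b)$ is, and $\theta$ induces a length-preserving
  bijection between the factorizations of $b$ and those of $\theta(b)$.

  If a finitely generated $H$ occurs in $T$, then $H\cong\mon f_\red$, where
  $f\in T$ represents the product of the generators.
\end{remark}

\subsection*{Krull monoids}

Let $\N_0^{(Y)}$ and $\Z^{(Y)}$ denote the free abelian monoid and group
with basis $Y$, ordered componentwise. A monoid $H$ is \emph{Krull} if there
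is a homomorphism $\varphi\colon H\to\N_0^{(Y)}$ such that $b\mid c$ is
equivalent to $\varphi(b)\le\varphi(c)$. The reduced Krull monoids are thus,
up to isomorphism, the monoids $\Gamma\cap\N_0^{(Y)}$ with $\Gamma$ a
subgroup of $\Z^{(Y)}$. Such a monoid is finitely generated if $Y$ is
finite. Discarding unused coordinates, we can take $Y$ countable if $H$ is
countable, and finite for the Krull monoid $\mon u$, where $u\in H$.

By a \emph{matrix} we mean an integer matrix
$\Lambda=(\lambda_{ji})_{j\in J,\,i\in X}$ with countable (possibly finite)
index sets and only finitely many non-zero entries in each column. We set
\[
  H_\Lambda=\{n\in\N_0^{(X)}\mid \Lambda n=0\}.
\]

\subsection*{Domains with a height-one prime of finite index}

Unless stated otherwise, \emph{$D$ is a Noetherian domain or a Krull domain
with quotient field $K$, and $P$ is a height-one prime ideal of $D$ such
that $D/P$ is finite.} Then $P$ is maximal and $A=D_P$ is a one-dimensional
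Noetherian local domain with finite residue field. We fix $0\ne t\in P$, so
that $K=A[1/t]$. We also set
\[
  R=\{y\in K\mid y\in D_Q\text{ for all maximal ideals }Q\ne P\}.
\]

\begin{proposition}\label{prop:dense}
  $R\cap A=D$, and $K=R+t^mA$ for all $m\ge0$.
\end{proposition}

\begin{proof}
  The first equality holds because $D$ is the intersection of its
  localizations at maximal ideals. For the second, assume $m\ge1$ and let
  $y=b/c$ with $b,c\in D$. In both classes of domains, $ct^mD$ has a finite
  primary decomposition. As $P$ has height one, this gives $ct^mD=I\cap I'$
  with $I$ primary to $P$ and $I'\not\subseteq P$. Then $I+I'=D$, and we
  choose $s\in I'$ with $s-1\in I$. For maximal $Q\ne P$ we have
  $s\in I'D_Q=ct^mD_Q$, so $sy\in R$. Also, $s-1\in IA=ct^mA$, so
  $sy-y\in t^mA$.
\end{proof}

Let $L/K$ be a finite extension. By the Krull--Akizuki theorem
\cite[\S11]{Matsumura}, the integral closure of $A$ in $L$ is a Dedekind
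domain with finitely many maximal ideals, all of finite index. We call the
corresponding normalized discrete valuations the \emph{valuations of $L$
above $P$}. We fix one valuation $\val$ of $K$ above $P$ and write $V$ for
its valuation ring.

An \emph{order} of $L$ is an $A$-subalgebra $B$ that is finitely generated
as an $A$-module and has quotient field $L$. Every maximal ideal of $B$ is
the center of a valuation above $P$. Any two orders $B,B'$ satisfy
$t^kB\subseteq B'$ for some $k$. So the sets $t^mB$ define a ring topology
on $L$ that does not depend on $B$. The completion of $L$ is
$\wh L=\wh B[1/t]$, where $\wh B$ is the $t$-adic completion of $B$, and
$L\cap t^m\wh B=t^mB$.

The ring $\wh B$ is the product of the completions of the localizations
$B_M$ at the maximal ideals $M$ of $B$. Let $e_M\in\wh B$ be the
corresponding idempotents. Since the rings $B/t^mB$ are finite,
\begin{equation}\label{eq:limit}
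  \lim_{k\to\infty} z^{k!}=\sum_{M\not\ni z}e_M
  \qquad\text{uniformly for } z\in B.
\end{equation}

Finally, recall that a local domain is \emph{Henselian} if and only if every
domain integral over it is local \cite[(43.12)]{Nagata}.

\subsection*{Integer-valued polynomials}

For $S\subseteq D$, let $\Int(S,D)=\{f\in K[x]\mid f(S)\subseteq D\}$. If
$S\ne\emptyset$, the units of this ring are those of $D$. Translating $S$ by
an element of $D$ gives an isomorphic ring, so we may then assume $0\in S$.
The standard reference is \cite{CC}.

We use the following irreducibility criterion, cf.~\cite[Section~3]{FW}.

\begin{remark}[Eisenstein--Dumas]\label{rem:dumas}
  Let $\wal$ be a normalized discrete valuation on a field $L$, and let
  $c_1,\ldots,c_N\in L$ with $c_N\ne0$. Suppose that $\wal(c_N)$ is coprime
  to $N$ and $N\wal(c_i)\ge i\,\wal(c_N)$ for all $i$. Then
  $x^N+c_1x^{N-1}+\cdots+c_N$ is irreducible in $L[x]$, and hence so is its
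  reversal $1+c_1x+\cdots+c_Nx^N$.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

We first describe Krull monoids by linear equations
(Lemmas~\ref{lem:equations} and~\ref{lem:one}), and then show which
polynomials make $H_\Lambda$ occur in $\Int(S,D)$ (Lemma~\ref{lem:key}).
These three lemmas suffice for Section~\ref{sec:element}. The last two
provide such polynomials for arbitrary $\Lambda$ when $D$ is not Henselian
local.

For finitely generated monoids the first lemma is well known,
cf.~\cite{CKO} and \cite[Theorem~2.7.14]{GHK}.

\begin{lemma}\label{lem:equations}
  Every countable reduced Krull monoid $H$ is isomorphic to $H_\Lambda$ for
  some matrix $\Lambda$. If $H=\mon u$ for some $u$, then $\Lambda$ can be
  chosen finite.
\end{lemma}

\begin{proof}
  Write $H=\Gamma\cap\N_0^{(Y)}$ with $Y$ countable, respectively finite.
  The group $\Gamma$ is free. Let $(\gamma_k)_{k\in W}$ be a basis and
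  $\kappa\colon\Gamma\to\Z^{(W)}$ the coordinate map. Extend $\kappa$ to a
  linear map $\Q^{(Y)}\to\Q^{(W)}$ with coefficients $c_{ky}$, and let
  $\nu\colon\Z^{(Y)}\to\Z^{(W)}$ be the map with coefficients
  $\lceil|c_{ky}|\rceil$. The homomorphism
  \[
    \iota\colon\Gamma\to\Z^{(Y)}\times\Z^{(W)}\times\Z^{(W)},\qquad
    \iota(z)=(z,\ \nu z,\ \nu z+\kappa z),
  \]
  is injective, and $\iota(z)\ge0$ if and only if $z\ge0$. Its image
  consists of the integer solutions $(z,z',z'')$ of
  \[
    z'=\nu z,\qquad z=\sum_{k\in W}(z''_k-z'_k)\gamma_k .
  \]
  Each variable appears in only finitely many of these scalar equations, so
  we can take $\Lambda$ to be their matrix.
\end{proof}

Next, we use the familiar device from integer programming that merges
several equations in bounded unknowns into one.

\begin{lemma}\label{lem:one}
  Let $T$ be a domain in which $H_\omega$ occurs for every $r$ and every row
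  vector $\omega\in\Z^r$. Then $T$ realizes every element of every reduced
  Krull monoid.
\end{lemma}

\begin{proof}
  Let $u$ be such an element. By Lemma~\ref{lem:equations}, we may identify
  $\mon u$ with $H_\Lambda\subseteq\N_0^r$, where $\Lambda$ has rows
  $\Lambda_1,\ldots,\Lambda_s$. Choose a positive integer $\beta$ with
  $|\Lambda_jn|<\beta$ for all $j$ and all $0\le n\le u$, and set
  $\omega=\sum_j\beta^j\Lambda_j$. Then $H_\Lambda\subseteq H_\omega$.

  Let $n\in H_\omega$ with $n\le u$. If $j$ were the least index with
  $\Lambda_jn\ne0$, then $\beta$ would divide $\Lambda_jn$, which is
  impossible. So $n\in H_\Lambda$. Thus $u$ has the same divisors in
  $H_\Lambda$ as in $H_\omega$. We obtain $\theta$ by restricting an
  isomorphism from $H_\omega$ onto a divisor-closed submonoid of $T_\red$.
\end{proof}

\begin{lemma}\label{lem:key}
  Let $\Lambda=(\lambda_{ji})_{j\in J,\,i\in X}$ be a matrix, where
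  $0\notin J$, and set $\lambda_{0i}=0$. Let $0\in S\subseteq D$ and let $S$
  be the disjoint union of non-empty sets $S_j$, $j\in J\cup\{0\}$. Let
  $\tau\in\wh K^\times$ be such that $\tau^k\in\wh A^\times$ only for $k=0$.

  Suppose $g_i\in1+xR[x]$, for $i\in X$, are distinct polynomials,
  irreducible in $K[x]$, with
  \[
    g_i(a)\in\tau^{\lambda_{ji}}\wh A^\times
    \qquad\text{for all }j\in J\cup\{0\}\text{ and }a\in S_j .
  \]
  Then $H_\Lambda$ occurs in $\Int(S,D)$.
\end{lemma}

\begin{proof}
  For $n\in\N_0^{(X)}$, write $g^n=\prod_ig_i^{n_i}$. Having constant term
  $1$, the $g_i$ are pairwise non-associated in $K[x]$, and hence so are the
  $g^n$. We have
  \begin{equation}\label{eq:values}
    g^n(a)\in R\cap\tau^{(\Lambda n)_j}\wh A^\times
    \qquad\text{for }a\in S_j,
  \end{equation}
  where $(\Lambda n)_0=0$. If $n\in H_\Lambda$, it follows that $g^n(a)$ lies
  in $R\cap A=D$ and is a unit of $A$ for all $a\in S$. So $n\mapsto g^n$
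  induces an injective homomorphism $H_\Lambda\to\Int(S,D)_\red$.

  To see that its image is divisor-closed, let $g^n=hh'$ with
  $n\in H_\Lambda$ and $h,h'\in\Int(S,D)$. Then $h(0)h'(0)=1$, so $h(0)$ is a
  unit of $D$ and we may assume $h(0)=1$. Unique factorization in $K[x]$ now
  gives $h=g^m$ for some $m\le n$. For $a\in S$, the elements $h(a)$ and
  $h'(a)$ lie in $A$ and their product is a unit, so $h(a)\in A^\times$. As no
  $S_j$ is empty, \eqref{eq:values} shows that
  $\tau^{(\Lambda m)_j}\in\wh A^\times$ for all $j$. Therefore
  $\Lambda m=0$.
\end{proof}

By a \emph{ball} we mean a set $\{a\in D\mid\val(a-b)\ge k\}$ with $b\in D$
and $k\ge0$. The next lemma is a variant of the Stone--Weierstrass theorem
for integer-valued polynomials \cite[Chapter~III]{CC}, adapted to the fact
that $A$ need not be a valuation ring.

\begin{lemma}\label{lem:step}
  There exists $\tau\in\wh K^\times$, with $\tau^k\in\wh A^\times$ only for
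  $k=0$, that has the following property. Let $U_1,\ldots,U_s$ be disjoint
  balls not containing $0$, and $U_0$ the complement of their union in $D$.
  Let $\lambda_0=0$ and $\lambda_1,\ldots,\lambda_s\in\Z$. Then there is
  $g\in1+xK[x]$ such that $g(a)\in\tau^{\lambda_j}\wh A^\times$ for all
  $0\le j\le s$ and $a\in U_j$.
\end{lemma}

\begin{proof}
  Choose $y\in K$ with $\val(y)=0$ and $\val'(y)>0$ for all other valuations
  $\val'$ of $K$ above $P$. Then $A[y]$ is an order, and
  $\varepsilon=\lim_k y^{k!}$ is a non-zero idempotent of its completion, by
  \eqref{eq:limit}. Set $\tau=1+(t-1)\varepsilon$. Then $\tau$ is invertible
  in $\wh K$ and
  \[
    \tau^k=1+(t^k-1)\varepsilon\qquad\text{for all }k\in\Z .
  \]
  For $k>0$, we see that $\varepsilon\tau^k=\varepsilon t^k$ lies in the
  Jacobson radical of the completion of $A[y]$. As $\varepsilon\ne0$, it
  follows that $\tau^{k}$ and $\tau^{-k}$ are not in $\wh A^\times$.

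  Let $j\ge1$ and $U_j=\{a\in D\mid\val(a-b)\ge k\}$. Choose a system $C$ of
  representatives of the finite ring $V/\{z\mid\val(z)\ge k\}$ with $b\in C$,
  and set
  \[
    \varphi_j=y^\ell\prod_{c\in C\setminus\{b\}}\frac{x-c}{b-c},
  \]
  where $\ell$ is so large that all coefficients have positive value under
  every $\val'\ne\val$ above $P$. Suppose $a\in D$ is represented by
  $c_0\in C$. Then $\val(a-c)=\val(c_0-c)$ for $c\ne c_0$, and
  $\sum_{c\ne c_0}\val(c_0-c)$ does not depend on $c_0$. Hence
  $\val(\varphi_j(a))=0$ if $c_0=b$, and
  $\val(\varphi_j(a))=\val(a-c_0)-\val(a-b)>0$ otherwise.

  All values $\varphi_j(a)$, for $1\le j\le s$ and $a\in D$, are thus integral
  over $A$. They lie in the $A$-module spanned by the coefficients of the
  $\varphi_j$. Since $A$ is Noetherian, they generate, together with $y$, an
  order $B$ of $K$. If $a\in U_j$, then $\varphi_j(a)$ lies in the same
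  maximal ideals of $B$ as $y$; otherwise it lies in all of them. By
  \eqref{eq:limit}, $\varphi_j^{k!}$ converges uniformly to $\varepsilon$ on
  $U_j$ and to $0$ on $D\setminus U_j$. Therefore
  \[
    \tilde g=1+\sum_{j=1}^s(t^{\lambda_j}-1)\varphi_j^{k!}
  \]
  converges uniformly to $\tau^{\lambda_j}$ on $U_j$, for $0\le j\le s$, as
  $k\to\infty$. Since $\tau^{\lambda_j}(1+t\wh A)$ is a neighborhood of
  $\tau^{\lambda_j}$, for large $k$ we have
  $\tilde g(U_j)\subseteq\tau^{\lambda_j}\wh A^\times$ for all $j$. As
  $0\in U_0$, we can take $g=\tilde g/\tilde g(0)$.
\end{proof}

It remains to make these polynomials irreducible. If $K$ has a second
valuation, one would apply Eisenstein's criterion there, as in
\cite[Lemma~3.3]{FNR}. In general we find the second valuation in an
extension of $K$ and take norms, at the price of passing to a fixed power.

\begin{lemma}\label{lem:irreducible}
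  Suppose $D$ is not a Henselian local ring. Then there is $d\ge1$ such that,
  for every $g\in1+xK[x]$ and every $m\ge1$, there exist polynomials
  $h\in1+xR[x]$ of arbitrarily large degree that are irreducible in $K[x]$
  and satisfy $h-g^d\in t^mA[x]$.
\end{lemma}

\begin{proof}
  First, we find a finite Galois extension $L/K$ to which $\val$ has more
  than one extension.

  Suppose $K$ has a normalized discrete valuation $\val'\ne\val$. Choose
  $c\in K$ with $\val(c)>0$ and $\val'(c)=-1$. A root $\alpha$ of $x^2-x-c$
  is not in $K$, because it would satisfy $2\val'(\alpha)=-1$. So
  $L=K(\alpha)$ is Galois of degree $2$, and the conjugate of $\alpha$ is
  $1-\alpha$. Since $\alpha(1-\alpha)=-c$, an extension of $\val$ is positive
  on exactly one of $\alpha$ and $1-\alpha$. It therefore differs from its
  conjugate.

  Now suppose $\val$ is the only normalized discrete valuation of $K$. Then
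  $D=A$: a non-unit outside $P$ would lie in another height-one prime, which
  is the center of a discrete valuation by the Krull--Akizuki theorem.
  Moreover, $V$ is the integral closure of $D$. If $\val$ extended uniquely to
  every finite Galois extension, it would extend uniquely to the algebraic
  closure of $K$. The integral closure of $D$ in that field would be local,
  and so would every domain integral over $D$. This is excluded, as $D$ is not
  Henselian.

  Second, we write $g^d$ as a norm, where $d=[L:K]$. The extensions of $\val$
  are conjugate, so there are a valuation $\wal$ of $L$ above $P$, an
  automorphism $\sigma\in\Gal(L/K)$ and an element $y\in L$, integral over
  $A$, with $\wal(y)>0$ and $\wal(\sigma^{-1}y)=0$. Write $L=K(\xi)$, where the
  minimal polynomial of $\xi$ has coefficients in $D$. Let $B$ be the order
  generated by all conjugates of $\xi$ and $y$, and $M$ the center of $\wal$
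  on $B$. Then $y\in M\setminus\sigma M$. The Galois group acts on $B$, $\wh B$
  and $\wh L[x]$, and the idempotents $e=e_M$ and $e'=\sigma(e)=e_{\sigma M}$
  satisfy $ee'=0$.

  For $G\in\wh L[x]$, let $\Nm(G)=\prod_{\rho\in\Gal(L/K)}\rho(G)$. Set
  \[
    G_0=e+e'g^2+(1-e-e')g\qquad\text{and}\qquad Z=eg+(1-e).
  \]
  Multiplying by each of $e$, $e'$ and $1-e-e'$, we check that
  $G_0Z=g\,\sigma(Z)$. Hence $\Nm(G_0)\Nm(Z)=g^d\Nm(Z)$. Since $\Nm(Z)$ has
  constant term $1$, it is not a zero-divisor, and
  \[
    \Nm(G_0)=g^d,\qquad G_0(0)=1,\qquad eG_0=e .
  \]

  Third, we approximate $G_0$. Fix $k\ge0$ with $G_0\in t^{-k}\wh B[x]$. Let
  $\mu\ge1$, and let $N$ be any prime number greater than $\deg G_0$ and
  $\mu\wal(t)$. By Proposition~\ref{prop:dense}, $\wh L=R[\xi]+t^\mu\wh B$. So
  there is
  \[
    G=1+c_1x+\cdots+c_{N-1}x^{N-1}+t^\mu x^N\in R[\xi][x]
    \qquad\text{with}\qquad G-G_0\in t^\mu\wh B[x].
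  \]
  We may replace $c_1$ by $c_1+st^\mu\xi$ with $s\in D$. Each automorphism
  $\rho\ne1$ fixes this element for at most one $s$, and $D$ is infinite. We
  can therefore assume that the conjugates $\rho(G)$ are distinct.

  From $eG_0=e$ we get $ec_i\in t^\mu e\wh B$ for $1\le i<N$. As $e\wh B$ is
  the completion of $B_M$, this means $c_i\in t^\mu B_M$, so
  $\wal(c_i)\ge\wal(t^\mu)$. By Remark~\ref{rem:dumas}, $G$ is irreducible in
  $L[x]$. Its conjugates have constant term $1$, so they are pairwise
  non-associated. Consequently, $h=\Nm(G)$ is irreducible in $K[x]$, of
  degree $dN$. Also, $h$ is the determinant of multiplication by $G$ on the
  free $R[x]$-module $R[\xi][x]$, so $h\in1+xR[x]$.

  Finally, replacing the $d$ factors of $\Nm(G_0)$ one at a time shows that
  \[
    h-g^d=\Nm(G)-\Nm(G_0)\in K[x]\cap t^{\mu-(d-1)k}\wh B[x]
    =t^{\mu-(d-1)k}(K\cap B)[x].
  \]
  Since $K\cap B$ is a finitely generated $A$-module, the right-hand side is
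  contained in $t^mA[x]$ if $\mu$ is large enough, independently of $N$.
\end{proof}

\section{Construction of polynomials with prescribed factorizations}
\label{sec:element}

Our first main result needs no assumption on $D$ beyond the standing one.

\begin{theorem}\label{thm:element}
  Let $D$ be a Noetherian domain or a Krull domain with a height-one prime
  ideal of finite index. Let $H$ be a reduced Krull monoid and $u\in H$.

  Then there is an injective homomorphism $\theta\colon\mon u\to\Int(D)_\red$
  that maps the divisors of $u$ onto the divisors of $\theta(u)$. In
  particular, $\theta$ induces a length-preserving bijection between the
  factorizations of $u$ and those of $\theta(u)$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:one} and Remark~\ref{rem:realize}, it suffices to show
  that $H_\omega$ occurs in $\Int(D)$ for every
  $\omega=(\omega_1,\ldots,\omega_r)\in\Z^r$.

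  First, we construct three kinds of polynomials in $1+xR[x]$. Let
  $S_0=P,S_1,\ldots,S_{q-1}$ be the residue classes of $D$ modulo $P$. For
  $1\le j<q$, choose $b_j\in D$ such that $1-b_ja\in P$ exactly for
  $a\in S_j$. Let $k\ge1$, and let $N$ be a prime number so large that
  $N>k\val(t)$ and $P^N\subseteq t^{k+1}A$.
  \begin{enumerate}
  \item[(a)] Let $1\le j<q$ and $p=(1-b_jx)^N+t^kx^N$. If $a\in S_j$, the
    first summand of $p(a)$ is in $t^{k+1}A$ and $a\in A^\times$, so
    $p(a)\in t^kA^\times$. If $a\in D\setminus S_j$, the first summand is a
    unit of $A$ and the second is not, so $p(a)\in A^\times$.
  \item[(b)] Let $p=1+cx^N$, where $c\in R$ and $c-t^{-k}\in A$. Such a $c$
    exists by Proposition~\ref{prop:dense}, and $c\in t^{-k}A^\times$. If
    $a\in P$, then $ca^N\in tA$, so $p(a)\in A^\times$. If $a\in D\setminus P$,
    then $p(a)\in t^{-k}A^\times$.
  \item[(c)] Let $p=1+tx^N$. Then $p(a)\in A^\times$ for all $a\in D$.
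  \end{enumerate}
  These polynomials are the reversals of $(x-b_j)^N+t^k$, $x^N+c$ and $x^N+t$.
  By Remark~\ref{rem:dumas}, applied in case (a) after a translation, they are
  irreducible in $K[x]$ and of degree $N$.

  Second, we attach a polynomial to each of the unknowns $n_1,\ldots,n_r$ and
  to each of $q-2$ further unknowns $y_2,\ldots,y_{q-1}$. For $n_i$, we use
  (a) with $j=1$ and $k=\omega_i$ if $\omega_i>0$, we use (b) with
  $k=-\omega_i$ if $\omega_i<0$, and we use (c) if $\omega_i=0$. For $y_j$, we
  use (a) with this $j$ and $k=1$. We take a different prime $N$ each time, so
  that the polynomials are distinct.

  They satisfy the hypotheses of Lemma~\ref{lem:key} with $S=D$, $\tau=t$ and
  the matrix $\Lambda$ of the system
  \[
    \sum_{i=1}^r\omega_in_i=0,\qquad
    y_j-\sum_{i\colon\omega_i<0}|\omega_i|\,n_i=0\quad(2\le j<q).
  \]
  Here the first equation belongs to $S_1$ and the others to
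  $S_2,\ldots,S_{q-1}$. So $H_\Lambda$ occurs in $\Int(D)$. The $y_j$ are
  determined by the $n_i$ and are automatically non-negative, whence
  $H_\Lambda\cong H_\omega$.
\end{proof}

\begin{corollary}\label{cor:lengths}
  Let $D$ be a Noetherian domain or a Krull domain with a height-one prime
  ideal of finite index, let $n\ge1$, and let $k_1,\ldots,k_n\ge2$ be integers.

  Then some polynomial in $\Int(D)$ has exactly $n$ essentially different
  factorizations, and their lengths are $k_1,\ldots,k_n$.
\end{corollary}

\begin{proof}
  It suffices to find such an element in a reduced Krull monoid. Let
  $Y=\prod_{j=1}^n\{1,\ldots,k_j\}$, and let $\Gamma\subseteq\Z^Y$ be the group
  of all functions
  \[
    z(i_1,\ldots,i_n)=c_1(i_1)+\cdots+c_n(i_n)
  \]
  with integer-valued $c_j$. Let $u\in\Gamma\cap\N_0^Y$ be the constant
  function $1$.

  A divisor $z$ of $u$ takes only the values $0$ and $1$. Since
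  $\max z-\min z=\sum_j(\max c_j-\min c_j)$, at most one $c_j$ is non-constant.
  So $z$ is the characteristic function of a union of parallel hyperplanes
  $\{i_j=\ell\}$. No hyperplane contains another, as all $k_j\ge2$. The
  irreducible divisors of $u$ therefore correspond to the single hyperplanes.
  Hyperplanes that are not parallel intersect, so a factorization of $u$
  consists of the $k_j$ hyperplanes of one direction $j$.
\end{proof}

This completes the picture for Krull domains.

\begin{corollary}
  Let $D$ be any Krull domain. Every finite non-empty set of integers greater
  than $1$ is a set of lengths in $\Int(D)$ if and only if $D$ has a height-one
  prime ideal of finite index or the class group of $D$ is infinite.
\end{corollary}

\begin{proof}
  If there is such a prime, apply Corollary~\ref{cor:lengths}. The other case
  is known, cf.~\cite[Section~1]{FW}. There, $\Int(D)=D[x]$ by
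  \cite[Corollary~I.3.15]{CC}. This is a Krull domain with the same class group
  as $D$ and with prime divisors in all classes. If the class group is
  infinite, all the sets in question are sets of lengths, by Kainrath's theorem
  \cite[Theorem~1]{Kainrath}. If it is finite, the ratio of two lengths of the
  same element is bounded \cite[Section~3.4]{GHK}.
\end{proof}

\begin{remark}
  Applying Theorem~\ref{thm:element} to $u^N$ prescribes the factorizations of
  the first $N$ powers of a polynomial simultaneously. For instance, let
  $N\ge2$ and $u=(1,1)$ in the Krull monoid
  $\{(i,j)\in\N_0^2\mid i\equiv j\bmod N\}$, whose irreducibles are $(1,1)$,
  $(N,0)$ and $(0,N)$. We obtain an irreducible $f\in\Int(D)$ such that $f^N$ is
  the first power that factors non-uniquely. Nakato and Rissner~\cite{NR}
  studied this phenomenon over principal ideal domains with infinitely many
  maximal ideals of finite index.
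\end{remark}

\section{Krull monoids as divisor-closed submonoids}\label{sec:monoid}

Theorem~\ref{thm:element} says nothing about the divisors of high powers of
$\theta(u)$. When Lemma~\ref{lem:irreducible} is available, we can control all
powers, and infinitely many elements, at once.

\begin{theorem}\label{thm:monoid}
  Let $D$ be a Noetherian domain or a Krull domain with a height-one prime
  ideal of finite index, and assume that $D$ is not a Henselian local ring. Let
  $S\subseteq D$.
  \begin{enumerate}
  \item If $S$ is infinite, in particular if $S=D$, then every countable reduced
    Krull monoid is isomorphic to a divisor-closed submonoid of
    $\Int(S,D)_\red$.
  \item If $|S|\ge2$, then $\Int(S,D)$ realizes every element of every reduced
    Krull monoid.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We may assume $0\in S$. By Lemmas~\ref{lem:equations} and~\ref{lem:one}, we
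  have to show that $H_\Lambda$ occurs in $\Int(S,D)$, where
  $\Lambda=(\lambda_{ji})_{j\in J,\,i\in X}$ is any matrix in case (1) and has a
  single row in case (2). We take $J$ and $X$ to be sets of positive integers.

  First, we choose disjoint balls $U_j$, for $j\in J$, that meet $S$ and do not
  contain $0$. In case (2), a small ball around a non-zero element of $S$ will
  do. In case (1), let $W$ be a ball with $W\cap S$ infinite, starting with
  $W=D$. Since $V$ has finite residue field, we can partition $W$ into finitely
  many balls, at least three of which meet $S$. One of them, $W'$, contains
  infinitely many elements of $S$. Among the others there is one that meets $S$
  and avoids $0$. We take it as the next $U_j$ and continue with $W'$.

  Set $S_j=S\cap U_j$ for $j\in J$, and $S_0=S\setminus\bigcup_{j\in J}U_j$. These
  sets are non-empty. Put $\lambda_{0i}=0$.

  Second, let $\tau$ and $d$ be as in Lemmas~\ref{lem:step}
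  and~\ref{lem:irreducible}, and let $i\in X$. We apply Lemma~\ref{lem:step} to
  the finitely many balls $U_j$ with $\lambda_{ji}\ne0$. This gives
  $g_i\in1+xK[x]$ with $g_i(S_j)\subseteq\tau^{\lambda_{ji}}\wh A^\times$ for all
  $j\in J\cup\{0\}$. Choose $m\ge1$ such that $t^m\tau^{-d\lambda_{ji}}\in t\wh A$
  for all $j$; only finitely many exponents are involved. By
  Lemma~\ref{lem:irreducible}, there is $h_i\in1+xR[x]$, irreducible in $K[x]$,
  with $h_i-g_i^d\in t^mA[x]$. Then
  \[
    h_i(S_j)\subseteq\tau^{d\lambda_{ji}}\wh A^\times
    \qquad\text{for all }j\in J\cup\{0\}.
  \]
  Choosing the $h_i$ one after another, we can make their degrees distinct. Now
  Lemma~\ref{lem:key} applies, with $\tau^d$ in place of $\tau$.
\end{proof}

\begin{corollary}\label{cor:monadic}
  Let $D$ be a Krull domain with a height-one prime ideal of finite index, other
  than a Henselian discrete valuation ring.

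  Then the monoids $\mon f_\red$, for $0\ne f\in\Int(D)$, are up to isomorphism
  exactly the finitely generated reduced Krull monoids. Their class groups are
  exactly the finitely generated abelian groups.
\end{corollary}

\begin{proof}
  All these monoids are obtained, by Theorem~\ref{thm:monoid} and
  Remark~\ref{rem:realize}. Conversely, Frisch~\cite{Frisch16} showed that
  $\mon f$ has a divisor homomorphism into some $\N_0^k$, so $\mon f_\red$ is a
  finitely generated Krull monoid. Such a monoid has finitely many prime
  divisors, and so its class group is finitely generated. On the other hand, if
  a finite set $G_0$ generates an abelian group $G$ as a monoid, there is a
  reduced Krull monoid with class group $G$ that has two prime divisors in each
  class of $G_0$ and no others \cite[Theorem~2.5.4]{GHK}. It is finitely
  generated.
\end{proof}

We can now give the characterization asked for in \cite{KLNNN}.

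\begin{corollary}
  Let $S\subseteq\Z$. Then $\Int(S,\Z)$ has a full system of multisets of lengths
  if and only if $|S|\ge2$.
\end{corollary}

\begin{proof}
  If $|S|\ge2$, apply Theorem~\ref{thm:monoid}(2) to the element constructed in
  the proof of Corollary~\ref{cor:lengths}. If $S$ is empty, the ring $\Q[x]$ is
  factorial. If $|S|=1$, the ring is isomorphic to $\Z+x\Q[x]$. There, an element
  with constant term $0$ is $2$ times a non-unit. So no irreducible has constant
  term $0$, and such elements have no factorization. The remaining elements form
  the divisor-closed submonoid $(\Z\setminus\{0\})\times(1+x\Q[x])$, which is
  factorial.
\end{proof}

\section{Not every Krull monoid in the Henselian case}\label{sec:hensel}

In this section, $D$ is a Henselian local ring, so $D=A$. Then $V$ is the
integral closure of $D$, and $\val$ has a unique extension to the algebraic
closure $\overline K$, again denoted by $\val$. We show that the ultrametric
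inequality restricts the cones spanned by monadic submonoids of $\Int(D)$.

Let $E\subseteq V$ be non-empty and without isolated points in the
$\val$-adic topology. Let $\alpha_1,\ldots,\alpha_r\in\overline K\setminus E$ and
$c_1,\ldots,c_r\in\Q$, and set $\ell_i(a)=\val(a-\alpha_i)+c_i$. We consider the
cone
\[
  C=C(E;\ell_1,\ldots,\ell_r)=\Bigl\{(n_0,n)\in\R\times\R_{\ge0}^r\Bigm|
  n_0+\sum_{i=1}^rn_i\ell_i(a)\ge0\text{ for all }a\in E\Bigr\}.
\]
It contains no line, and it has dimension $r+1$ because the $\ell_i$ are bounded
below. Changing the $c_i$ transforms $C$ by a rational linear automorphism.

\begin{lemma}\label{lem:cone}
  $C$ is a rational polyhedral cone. If $r=2$, it has at most four facets. For
  every $r$, each three-dimensional face of $C$ has at most five facets.
\end{lemma}

\begin{proof}
  We use induction on $r$. For $r=0$, the cone is a half-line. Let $r\ge1$.

  Suppose some $\ell_i$ is constant on $E$. We may assume it is zero, and then
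  $C=C'\times\R_{\ge0}$, where $C'$ belongs to the other $r-1$ functions. A
  three-dimensional face of $C$ is either a face of $C'$, or the product of a
  two-dimensional face of $C'$ with a half-line. In the second case it has three
  facets. All assertions follow.

  From now on, no $\ell_i$ is constant. Let $\delta$ be the minimum of
  $\val(a-b)$ for $a,b\in E$. The equivalence relation $\val(a-b)>\delta$
  partitions $E$ into finitely many sets $E_1,\ldots,E_q$ without isolated
  points, and $q\ge2$.

  For each $i$, there is $a\in E$ with $\val(a-\alpha_i)>\delta$. Otherwise we
  would have
  \[
    \val(a-\alpha_i)\ge\min\{\val(a-b),\val(b-\alpha_i)\}=\val(b-\alpha_i)
  \]
  for all $a,b\in E$, and $\ell_i$ would be constant. If this $a$ lies in $E_j$,
  then $\val(b-\alpha_i)>\delta$ for $b\in E_j$, and $\val(b-\alpha_i)=\delta$ for
  $b\in E\setminus E_j$. We normalize $c_i=-\delta$. Then $\{1,\ldots,r\}$ is the
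  disjoint union of sets $I_1,\ldots,I_q$ such that, for $i\in I_j$, the function
  $\ell_i$ is positive on $E_j$ and zero elsewhere. With
  $C_j=C(E_j;(\ell_i)_{i\in I_j})$, we get
  \begin{equation}\label{eq:fibre}
    C=\{(n_0,n)\mid(n_0,(n_i)_{i\in I_j})\in C_j\text{ for }1\le j\le q\}.
  \end{equation}
  The cones $C$ and $C_j$ contain the respective non-negative orthants. If some
  $I_j$ is empty, then $C$ is the orthant and we are done. Otherwise $|I_j|<r$
  for all $j$, so the induction hypothesis applies to each $C_j$, and $C$ is
  rational polyhedral. If $r=2$, then $q=2$ and both $C_j$ are two-dimensional,
  so four inequalities define $C$.

  Let $F$ be a three-dimensional face of $C$. If $n_0\ge0$ on $F$, then $F$ is a
  face of the orthant and has three facets. Otherwise, choose a point $p$ with
  $n_0<0$ in the relative interior of $F$. Let $F_j$ be the face of $C_j$ that has
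  the projection of $p$ in its relative interior. A face and its linear span are
  determined by the defining inequalities that are equalities at a relative
  interior point. So \eqref{eq:fibre} remains true with $F$ and the $F_j$ in place
  of $C$ and the $C_j$, and also with their linear spans. As $n_0$ does not vanish
  identically on any $F_j$, it follows that
  \[
    \sum_{j=1}^q(\dim F_j-1)=\dim F-1=2 .
  \]
  Within the span of $F$, each one-dimensional $F_j$ imposes just the condition
  $n_0\le0$. There are two cases.

  If two of the $F_j$ have dimension $2$, then $F$ is defined in its span by at
  most $2+2+1$ inequalities.

  Otherwise, one $F_j$ has dimension $3$ and the others have dimension $1$. Then
  $F$ is linearly isomorphic to $F_j\cap\{n_0\le0\}$. If $n_0\le0$ on $F_j$, the
  induction hypothesis applies. If not, $F_j$ has a relative interior point $p'$
  with $n_0>0$. Let $I\subseteq I_j$ be the set of indices at which $p'$ has a
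  positive coordinate. The face of $C_j$ given by $n_i=0$ for $i\notin I$ is
  $C(E_j;(\ell_i)_{i\in I})$. It contains $p'$ in its relative interior, because
  it contains its orthant. So it equals $F_j$, and $|I|=2$. By induction, $F_j$ has
  at most four facets, and $F$ has at most five.
\end{proof}

\begin{theorem}\label{thm:hensel}
  Let $D$ be a one-dimensional Noetherian Henselian local domain with finite
  residue field.

  Then the finitely generated reduced Krull monoid
  \[
    H=\{(z_0,z_1,z_2)\in\Z^3\mid |z_1|\le z_0,\ |z_2|\le z_0,\ |z_1+z_2|\le z_0\}
  \]
  is not isomorphic to a divisor-closed submonoid of $\Int(D)_\red$.
\end{theorem}

\begin{proof}
  The six linear forms defining $H$ show that it is a finitely generated reduced
  Krull monoid. It generates the group $\Z^3$ and spans a cone over a hexagon,
  which has six facets.

  First, we claim that if $h\in K[x]$ and $h(D)\subseteq V$, then
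  $h^N\in\Int(D)$ for some $N\ge1$. The values of $h$ on $D$ are integral over $D$
  and lie in a finitely generated $D$-module, so they generate an order
  $B\subseteq V$. This order is local, because $V$ is local and integral over it.
  Choose $k\ge1$ with $t^kB\subseteq D$. For a suitable $N$, every $N$-th power in
  the finite local ring $B/t^kB$ is $0$ or $1$. This proves the claim.

  Now suppose $H$ occurs in $\Int(D)$, so that $H\cong\mon f_\red$ for some $f$.
  Let $g_1,\ldots,g_r$ be the distinct monic irreducible factors of $f$ in $K[x]$,
  and $\alpha_i\in\overline K$ a root of $g_i$. As $\val$ is invariant under the
  $K$-automorphisms of $\overline K$, we have
  $\val(g_i(a))=\deg(g_i)\,\val(a-\alpha_i)$ for $a\in K$. The set
  $E=D\setminus\{\alpha_1,\ldots,\alpha_r\}$ is dense in $D$ and has no isolated
  points. Let $C$ be the cone belonging to $E$ and $\ell_i(a)=\val(a-\alpha_i)$.
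  For $h=c\prod_ig_i^{m_i}$ with $c\in K^\times$ and $m_i\in\N_0$, set
  \[
    \psi(h)=(\val(c),\ m_1\deg g_1,\ \ldots,\ m_r\deg g_r).
  \]
  Then $\psi(h)\in C$ if and only if $h(D)\subseteq V$.

  Second, we show that $\psi(\mon f)$ spans the face $F$ of $C$ that has $\psi(f)$
  in its relative interior. If $hh'=f^k$ in $\Int(D)$, then
  $\psi(h)+\psi(h')\in F$ with both summands in $C$, so $\psi(h)\in F$. Conversely,
  $F$ is spanned by its rational points. If $z$ is one of them, then
  $k\psi(f)-z\in F$ for some positive integer $k$. After multiplying $z$ and $k$ by
  a suitable positive integer, we have $z=\psi(h)$ for some $h$ as above. Then
  $h'=f^k/h$ is a polynomial of the same form, and $\psi(h')\in C$. By the claim,
  $h^N$ and $h'^N$ are in $\Int(D)$ for some $N$. Hence $h^N\in\mon f$ and
  $Nz\in\psi(\mon f)$.

  Third, $\psi$ induces an injective map on $\mon f_\red$. Indeed, it vanishes on
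  $D^\times$, and $\psi(h)=\psi(h')$ implies $h=ch'$ with $c\in V^\times$. The
  claim, applied to $c$ and $c^{-1}$, gives $c^N\in D^\times$ for some $N\ge1$. As
  $\Z^3$ is torsion-free, $h$ and $h'$ define the same element of $H$.

  Therefore $\psi$ extends to an injective homomorphism $\Z^3\to\Q^{r+1}$, and so
  to an injective linear map $\R^3\to\R^{r+1}$. It maps the cone spanned by $H$
  onto $F$. Thus $F$ is three-dimensional with six facets, contrary to
  Lemma~\ref{lem:cone}.
\end{proof}

Together, Theorems~\ref{thm:monoid} and~\ref{thm:hensel} give the following.

\begin{corollary}
  Let $D$ be a Noetherian domain or a Krull domain with a height-one prime ideal
  of finite index. The following are equivalent:
  \begin{enumerate}
  \item every countable reduced Krull monoid occurs in $\Int(D)$;
  \item every finitely generated reduced Krull monoid is isomorphic to
    $\mon f_\red$ for some $f\in\Int(D)$;
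  \item $D$ is not a Henselian local ring.
  \end{enumerate}
\end{corollary}

\end{document}
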